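\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{On Integer Programming, Card Dealing, and Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jansen and Rohwedder showed that an integer program with $m$ equations, $n$ non-negative variables, and matrix entries of absolute value at most $\Delta$ can be solved in time $O(\sqrt m\Delta)^{2m}+O(nm)$. Their proof uses Spencer's discrepancy theorem, the Steinitz Lemma, a fast algorithm for linear programming in fixed dimension, and a subquadratic algorithm for $(\min,+)$-convolution. We give a short, self-contained proof of the same bound that uses none of these. A solution is dealt to three players like a pack of cards, and it is recovered as a triangle in a sparse graph.
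\end{abstract}

\section{Introduction}

Deal a pack of cards to three players in turn. If two of them pool their cards, restore the original order, and deal again between themselves, they get the same two hands back. Hence, if every pooled pack is drawn as an edge between its two hands, the whole pack appears as a triangle. A graph with $N$ edges has only $O(N^{3/2})$ triangles, far fewer than it may have pairs of edges.

We apply this observation to integer linear programs (ILPs) of the form
\begin{equation}\label{eq:ilp}
  \max\{c^Tx : Ax=b,\ x\in\Z^n_{\ge0}\},
\end{equation}
where $A\in\{-\Delta,\dotsc,\Delta\}^{m\times n}$, $\Delta\ge1$, $b\in\Z^m$, and $c\in\Z^n$. Papadimitriou~\cite{Pap} solved them in pseudo-polynomial time for fixed $m$, and Eisenbrand and Weismantel~\cite{EW} reduced the exponent to $O(m)$ with the Steinitz Lemma. Jansen and Rohwedder~\cite{JR} then obtained the running time $O(\sqrt m\Delta)^{2m}+O(nm)$. They cut a solution into two halves whose right-hand sides lie in a small window around $b/2$, cut these again, and so on. A window has $N$ points, and passing from one window to the next means combining $N^2$ pairs.

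In this work we keep the windows but place them around $\frac23b,\frac49b,\dotsc$, and we combine triangles instead of pairs. A step then costs about $N^{3/2}$. This leaves so much room that crude estimates suffice everywhere else. The results are as follows.

\paragraph{Optimal solutions for ILPs.}
We reprove the main result of~\cite{JR}. As in that paper, arithmetic operations, including rounding, have unit cost. All numbers that occur have polynomial encoding length.

\begin{theorem}\label{th:main}
There is a deterministic algorithm that finds an optimal solution of~\eqref{eq:ilp}, or correctly reports that the ILP is infeasible or unbounded, in time
\[
  O(\sqrt m\Delta)^{2m}+O(nm).
\]
\end{theorem}

\paragraph{Feasibility and sparse instances.}
Section~\ref{sec:variants}, which is not needed for Theorem~\ref{th:main}, draws two more conclusions with the help of known subroutines. It recovers the feasibility test of~\cite{JR}, and it gives a faster algorithm for matrices with few columns. We do not revisit the conditional lower bounds of~\cite{JR} or their refinements for special matrices.

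\paragraph{Comparison to the original proof.}
With $N^2$ operations per step there is no time to spare, and~\cite{JR} relies on four outside results. Spencer's theorem~\cite{Spe} bounds the windows. The proximity theorem of~\cite{EW} bounds the number of steps. An $O(N^2/\log N)$ algorithm for $(\min,+)$-convolution~\cite{Bre} cancels the logarithmic factor caused by these steps. Chan's algorithm~\cite{Chan} solves the linear relaxation. Here the first is replaced by a greedy rule, the second by the pigeonhole principle, and the third by listing triangles. The fourth is replaced by a pass through a table of short solutions, which also starts the dynamic program. Beyond this, the proof needs only sorting, Gaussian elimination, and basic facts about polyhedra.

\subsection*{Other related work}

The windows, the shift by a fractional optimum, and the test for unboundedness follow~\cite{JR}; see also~\cite{EW} and, for $m=1$,~\cite{AT}. The closest later work is by Gribanov et al.~\cite{Gri}, who avoid Spencer's theorem by running the halving scheme in the Euclidean norm. We use this norm as well. Their bound, stated in terms of subdeterminants, has an extra logarithmic factor and an additive polynomial in the input size. Spencer's bound also follows, up to a constant, from the Koml\'os conjecture, which now has an elementary proof~\cite{KL}. This does not affect the other three ingredients. Dadush et al.~\cite{Dad} count solutions by a simple method based on binary expansions, with about $O(n\Delta)^m$ operations. For fixed $m$, recent subquadratic convolution algorithms give an exponent slightly below $2m$, with additional factors that depend on the encoding length~\cite{CMZ}.

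Several of our tools are known, and we include their proofs. Lemma~\ref{lem:support} is the support bound of Eisenbrand and Shmonin~\cite{ES}. Lexicographically best solutions are used in the same way by Deng, Mao, and Zhong~\cite{DMZ} and by Rohwedder and W\k{e}grzycki~\cite{RW}. Our dealing rule combines greedy vector balancing~\cite[Section~2.4]{AS} with the round-robin sorting of monomials~\cite[Chapter~14]{Stu}. The bound for listing triangles is classical~\cite{IR,CN}. Lemma~\ref{lem:lp} is an algorithmic relative of the volume bounds on the number of vertices of a polyhedron~\cite{ELS}. Lemma~\ref{lem:prox} is a weak form of the proximity theorems in~\cite{CGST,EW} and uses their exchange argument. To our knowledge, the use of dealing to replace convolution by triangle listing is new.

\section{Preliminaries}

Among equal columns of $A$ we keep only one with the largest objective coefficient. With an array indexed by the possible columns this takes time $O(nm)+O(\Delta)^m$. From now on $n\le(2\Delta+1)^m$. Vectors in $\R^n$ are stored as sorted lists of their non-zero entries. We call $Ax$ the \emph{image} of $x$, and we write $e_j$ for the $j$-th unit vector and $\one$ for the all-ones vector.

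We break ties once and for all. A vector $x\in\R^n$ is \emph{better} than another if
\[
  (-c^Tx,\ \one^Tx,\ x_1,\dotsc,x_n)
\]
is lexicographically smaller. This total order is preserved by translation and by positive scaling. If a linear or integer program with non-negative variables has an optimal solution, then it has a best one, because the optimal solutions with least $\one^Tx$ form a non-empty compact set.

\begin{definition}
A vector in $\Z^n_{\ge0}$ is \emph{canonical} if it is the best vector in $\Z^n_{\ge0}$ with its image.
\end{definition}

\begin{lemma}\label{lem:support}
Let $x$ be canonical. Then every integer vector $y$ with $0\le y\le x$ is canonical, and $x$ has at most $s:=2m\lceil\log_2(4m\Delta)\rceil$ non-zero entries.
\end{lemma}

\begin{proof}
If $y'\in\Z^n_{\ge0}$ were better than $y$ and had the same image, then $x-y+y'$ would be better than $x$. Now let $x$ have $k\ge1$ non-zero entries. The $2^k$ vectors $y\in\{0,1\}^n$ with $y\le x$ are canonical, so their images are distinct. Hence $2^k\le(2k\Delta+1)^m\le(3k\Delta)^m$. For $t=k/m$ this gives $2^t\le3m\Delta t\le4m\Delta\cdot2^{t/2}$, that is, $t\le2\log_2(4m\Delta)$.
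\end{proof}

We think of $x\in\Z^n_{\ge0}$ as a pack of cards containing $x_j$ copies of $e_j$. To deal it evenly we use the bilinear form
\[
  \langle x,y\rangle=(Ax)^T(Ay)+2m\Delta^2(\one^Tx)(\one^Ty).
\]
The second term ensures that $0<\langle e_i,e_j\rangle\le3m\Delta^2$ for all $i,j$.

\begin{definition}[Dealing]
To \emph{deal} $x\in\Z^n_{\ge0}$ to $r$ players, start with the zero vector as each player's \emph{hand}. In round $j=1,\dotsc,n$, line up the players by increasing $\langle y,e_j\rangle$, where $y$ is the player's current hand, and break ties by the lexicographic order of the hands. Then give out the $x_j$ copies of $e_j$ cyclically along this line, starting at the front.
\end{definition}

The only ties that remain are between equal hands. So the final hands, as a multiset, depend only on $x$ and $r$. Set
\[
  R=\sqrt{3sm}\,\Delta\qquad\text{and}\qquad q=1-\frac1{5s}.
\]

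\begin{lemma}\label{lem:deal}
Deal a canonical vector $x$ to $r\in\{2,3\}$ players, and let $y,y'$ be the hands of two of them. Then
\begin{enumerate}
\item[(i)] dealing $y+y'$ to two players produces the hands $y$ and $y'$;
\item[(ii)] $\norm{Ay-Ay'}_2\le R$;
\item[(iii)] if $\norm x_1\ge r$, then $\norm{x-y}_1\le q\norm x_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each round the two players receive equally many cards, or else the one who is earlier in the line receives one more. Which of them is earlier depends only on their own two hands. This is exactly the rule for dealing $y+y'$ to two players, so (i) follows by induction on the rounds.

Let $d$ be the difference of their current hands. In round $j$ it either stays the same or changes to $d\pm e_j$, with a sign such that $\langle d,\pm e_j\rangle\le0$. Thus $\langle d,d\rangle$ grows by at most $\langle e_j,e_j\rangle\le3m\Delta^2$. By Lemma~\ref{lem:support} cards are given out in at most $s$ rounds. In the end $\norm{Ad}_2^2\le\langle d,d\rangle\le R^2$, which is~(ii).

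Since all $\langle e_i,e_j\rangle$ are positive, players with empty hands stand at the front of the line. So every card goes to an empty hand as long as there is one, and $\norm x_1\ge r$ implies $\norm y_1\ge1$. No other hand has more than $\norm y_1+s$ cards. Therefore $\norm x_1\le3\norm y_1+2s\le5s\norm y_1$, which is~(iii).
\end{proof}

\section{Algorithm}

We begin by tabulating solutions with few cards. From these a dynamic program builds the best solution, provided its $\ell_1$ norm is at most a given bound $K$. We then reduce the general problem to one with small $K$, and finally treat unbounded ILPs.

\subsection{Short solutions}\label{sec:tables}

For $k=0,\dotsc,m+1$, group the vectors $w\in\Z^n_{\ge0}$ with $\norm w_1=k$ by their images, and let the table $T_k$ consist of the best vector of each group. Then $|T_k|\le(2k\Delta+1)^m$.

If $w\in T_k$ and $w_j>0$, then $w-e_j\in T_{k-1}$, since otherwise we could exchange $w-e_j$ for a better vector and improve $w$. So we obtain $T_k$ by adding every $e_j$ to every member of $T_{k-1}$ and keeping the best result for each image in an array. All tables together take time
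\begin{equation}\label{eq:tables}
  (2(m+1)\Delta+1)^m\cdot n\cdot m^{O(1)}\le O(m\Delta)^m\cdot O(\Delta)^m=O(\sqrt m\Delta)^{2m}.
\end{equation}
This is the only step that needs the full running time.

\subsection{Dynamic program}\label{sec:dp}

Given $K\ge2$, let $\ell=5s\lceil\log_2K\rceil$, so that $q^{-\ell}\ge K$. For $i=0,\dotsc,\ell$ define the window
\[
  W_i=\bigl\{u\in\Z^m:\norm{u-(2/3)^{\ell-i}b}_2\le2R\bigr\}.
\]
To \emph{prune} a subset of $\Z^n_{\ge0}$ at level $i$, discard all vectors that have their image outside $W_i$ or have more than $s$ non-zero entries, and then keep only the best vector for each image. A canonical vector with image in $W_i$ is never lost in this way.

Let $L_0$ be $T_0\cup T_1\cup T_2$, pruned at level $0$. For $i=1,\dotsc,\ell$ we compute $L_i$ as follows.
\begin{enumerate}
\item Deal each vector of $L_{i-1}$ to two players and join the two hands by an edge. This defines a graph, possibly with loops, whose vertices are vectors in $\Z^n_{\ge0}$.
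\item List its \emph{triangles}, that is, the triples $y_1,y_2,y_3$ of not necessarily distinct vertices such that $y_1y_2$, $y_1y_3$, and $y_2y_3$ are edges.
\item Let $L_i$ be the set of their sums $y_1+y_2+y_3$, pruned at level $i$.
\end{enumerate}

\begin{lemma}\label{lem:dp}
The set $L_i$ contains every canonical $x$ with $Ax\in W_i$ and $\norm x_1\le2q^{-i}$.
\end{lemma}

\begin{proof}
For $i=0$ such an $x$ lies in $T_0\cup T_1\cup T_2$ and survives pruning. Let $i>0$ and deal $x$ to three players, with hands $y_1,y_2,y_3$. The vector $p=y_1+y_2$ is canonical by Lemma~\ref{lem:support}. By Lemma~\ref{lem:deal}(iii), $\norm p_1\le\max\{2,q\norm x_1\}\le2q^{-(i-1)}$. Moreover,
\[
  Ap-\left(\tfrac23\right)^{\ell-i+1}b
  =\tfrac23\Bigl(Ax-\left(\tfrac23\right)^{\ell-i}b\Bigr)+\tfrac13(Ay_1-Ay_3)+\tfrac13(Ay_2-Ay_3).
\]
By Lemma~\ref{lem:deal}(ii) the right-hand side has Euclidean norm at most $\frac43R+\frac13R+\frac13R=2R$, so $Ap\in W_{i-1}$. By induction $p\in L_{i-1}$, and by Lemma~\ref{lem:deal}(i) it contributes the edge $y_1y_2$. The other two edges are present by symmetry. Thus $x$ is the sum of a triangle, and it survives pruning.
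\end{proof}

In particular, if~\eqref{eq:ilp} has a best solution of $\ell_1$ norm at most $K$, then it is the member of $L_\ell$ with image $b$. If the ILP is infeasible, then no member has this image.

\subsection{Triangles}

We now bound the running time of the dynamic program. The unit cubes centered at the points of $W_i$ lie in an $\ell_1$ ball of radius $\rho=4m\sqrt s\Delta\ge2R\sqrt m+m/2$. This ball has volume $(2\rho)^m/m!\le(2e\rho/m)^m$. Hence
\[
  |L_i|\le|W_i|\le N:=(22\sqrt s\Delta)^m,
\]
and each of our graphs has at most $N$ edges.

Call a vertex \emph{light} if it has at most $\sqrt N$ neighbors, and \emph{heavy} otherwise. There are at most $2\sqrt N$ heavy vertices. For each edge with a light end, try all neighbors of that end as the third vertex. For each other edge, try all heavy vertices. A triangle with a light vertex is found from an edge at that vertex, and any other triangle is found from each of its edges. This makes at most $2N^{3/2}$ trials.

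All vectors involved have $O(s)$ non-zero entries, and we have $m\le s$ and $\log N=O(s)$. So dealing a vector takes time $s^{O(1)}$, with one division per non-zero entry. The same bound holds for testing an edge in a sorted list, and for the cost per vector of pruning by sorting. As $|T_0\cup T_1\cup T_2|\le N$, the total time is
\begin{equation}\label{eq:dp}
  \ell\cdot N^{3/2}\cdot s^{O(1)}=O(\sqrt s\Delta)^{3m/2}\cdot s^{O(1)}\cdot\log K.
\end{equation}

\subsection{Proximity}\label{sec:prox}

To make $K$ small we need an optimal solution of the linear relaxation. Its support can be found in the tables of Section~\ref{sec:tables}.

\begin{lemma}\label{lem:lp}
Consider the linear program $\max\{c^Tx:Ax=b,\ x\ge0\}$, with or without the additional equation $\one^Tx=1$, and suppose it is not unbounded. Given the tables, we can find an optimal solution or detect infeasibility in time $O(m\Delta)^m$.
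\end{lemma}

\begin{proof}
Suppose the program is feasible. Let $x^*$ be its best solution, $w\in\{0,1\}^n$ the indicator vector of its support, and $k=\norm w_1$. The columns of the constraint matrix on this support are linearly independent. Otherwise there would be two distinct feasible vectors $x^*\pm\varepsilon d$, one of which is better than $x^*$. In particular $k\le m+1$. Furthermore $w\in T_k$. Otherwise some $w'\ge0$ with $Aw'=Aw$ and $\one^Tw'=k$ is better than $w$, and then $x^*+\varepsilon(w'-w)$ is feasible and better than $x^*$ for small $\varepsilon>0$.

So for each of the $O(m\Delta)^m$ table entries we set the variables outside its support to zero and solve the equations by Gaussian elimination, in time $m^{O(1)}$. We record the solution if it is unique and non-negative. The best recorded vector is $x^*$. If nothing is recorded, the program is infeasible.
\end{proof}

\begin{lemma}\label{lem:prox}
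Let $x^*$ be an optimal solution of the linear relaxation, and let $P=(2n\Delta+1)^m$. If~\eqref{eq:ilp} is feasible, then it has an optimal solution $z$ with $\norm{z-x^*}_\infty<P$.
\end{lemma}

\begin{proof}
The values of the ILP are integers bounded by $c^Tx^*$, so optimal solutions exist. Choose one, $z$, that is closest to $x^*$ in the $\ell_1$ norm. Put $d=z-x^*$ and suppose $\norm d_\infty\ge P$. For $t\in[0,1]$, round each entry of $td$ toward zero and call the result $g(t)$. At least $P+1$ different vectors arise. Since $Ad=0$, we have $\norm{Ag(t)}_\infty\le n\Delta$, so they have at most $P$ different images. Hence there are $t<t'$ such that $g=g(t')-g(t)$ is non-zero and $Ag=0$.

Each $g_j$ lies between $0$ and $d_j$. Thus $x^*+g$ and $z-g$ lie entrywise between $x^*$ and $z$, and both are non-negative. The optimality of $x^*$ gives $c^Tg\le0$. So $z-g$ is an optimal integer solution closer to $x^*$ than $z$, a contradiction.
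\end{proof}

Assume for now that the relaxation is not unbounded, and solve it by Lemma~\ref{lem:lp}. If it is infeasible, so is the ILP. Otherwise let $h_j=\max\{0,\lceil x_j^*\rceil-P\}$ and consider the ILP with right-hand side $b-Ah$. Adding $h$ to any of its solutions gives a solution of~\eqref{eq:ilp}.

If~\eqref{eq:ilp} is feasible, the vector $z$ of Lemma~\ref{lem:prox} satisfies $0\le z_j-h_j\le2P$ for all $j$. Then $z-h$ is optimal for the new ILP. Our order prefers a smaller $\ell_1$ norm among optimal solutions, so the best solution of the new ILP has norm at most $K:=2nP$. We find it with the dynamic program and add $h$. If~\eqref{eq:ilp} is infeasible, then so is the new ILP, and the dynamic program reports this.

Since $n\le(2\Delta+1)^m$, we have $\log K=O(s^2)$. With $s=O(m\log(2m\Delta))$ and $m^{O(1)}\le2^{O(m)}$, the time~\eqref{eq:dp} becomes
\begin{equation}\label{eq:final}
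  \Bigl(O(\sqrt m\Delta)^{3/2}\cdot\log^{O(1)}(2m\Delta)\Bigr)^m\le O(\sqrt m\Delta)^{2m},
\end{equation}
because every fixed power of $\log(2m\Delta)$ is $O\bigl((\sqrt m\Delta)^{1/2}\bigr)$.

\subsection{Unbounded solutions}

It remains to remove the assumption on the relaxation. Once the tables are computed, we first apply Lemma~\ref{lem:lp} to
\[
  \max\{c^Tx:Ax=0,\ \one^Tx=1,\ x\ge0\}.
\]
If this program has no solution of positive value, then the relaxation of~\eqref{eq:ilp} has no improving ray and is not unbounded, so Section~\ref{sec:prox} applies. Otherwise, a multiple of its rational optimum is a vector $g\in\Z^n_{\ge0}$ with $Ag=0$ and $c^Tg>0$. In that case the ILP is either infeasible or unbounded, and we decide which by running the whole algorithm with $c=0$. Together with~\eqref{eq:tables} and~\eqref{eq:final}, this proves Theorem~\ref{th:main}. \qed

\section{Variants}\label{sec:variants}

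In this section we replace Lemma~\ref{lem:lp} by Chan's deterministic algorithm~\cite{Chan}. Applied to the dual, as in~\cite{JR}, it solves a linear program with $m$ equations and $n$ non-negative variables in time $O(m)^{m/2}\log^{3m}(2m)\cdot n$. The terms $o(1)$ below tend to zero as $m\Delta\to\infty$.

\subsection{Sparse instances}

The dynamic program reads only $T_0,T_1,T_2$, which take time $n^2m^{O(1)}+O(\Delta)^m$ to compute. The other tables are no longer needed. By the left-hand side of~\eqref{eq:final}, the ILP can therefore be solved in time
\[
  n^2m^{O(1)}+O(\sqrt m\Delta)^{(3/2+o(1))m}.
\]
This is a trade-off of the kind asked for in~\cite{JR}, though not the bound $n\cdot O(\sqrt m\Delta)^m$ suggested there.

\subsection{Feasibility}

To test feasibility, set $c=0$, shift $b$ as in Section~\ref{sec:prox}, and take the same $K$ and $\ell$. Let $V_i$ be the set of integer points within Euclidean distance $R$ of $2^{i-\ell}b$. Let $S_0$ consist of those points of $V_0$ that are zero or a column of $A$, and put $S_i=(S_{i-1}+S_{i-1})\cap V_i$.

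Every point of $S_i$ is the image of a vector in $\Z^n_{\ge0}$. Conversely, $S_i$ contains $Ax$ for every canonical $x$ with $Ax\in V_i$ and $\norm x_1\le q^{-i}$. This is clear for $i=0$. For $i>0$ deal $x$ to two players. By Lemmas~\ref{lem:support} and~\ref{lem:deal}, each hand $y$ is canonical and satisfies $\norm{Ay-Ax/2}_2\le R/2$ and $\norm y_1\le\max\{1,q\norm x_1\}$. So $Ay\in S_{i-1}$ by induction. Hence the ILP is feasible if and only if $b\in S_\ell$.

To compute $S_{i-1}+S_{i-1}$, tile $\R^m$ by cubes of side $a=\lceil\sqrt s\Delta\rceil$. The cubes that meet $V_{i-1}$ lie in an $\ell_1$ ball of radius $O(ma)$, which has volume $O(a)^m$, so there are $2^{O(m)}$ of them. Each pair of cubes requires one product of $m$-variate polynomials of degree less than $a$ in each variable. The fast Fourier transform computes it in time $O(a)^m\log(2a)$. Over all levels this is $O(\sqrt s\Delta)^ms^{O(1)}$. Including the preprocessing and the relaxation, we obtain the second running time of~\cite{JR},
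\[
  O(\sqrt m\Delta)^{(1+o(1))m}+O(nm).
\]

\end{document}
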